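# The κ-deformed one-loop self-energy to all orders in 1/κ

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the one-loop correction to the propagator of a scalar field on four-dimensional κ-Minkowski spacetime without truncating in $1/\kappa$. Its imaginary part was previously available only to second order. We first sum the whole series for the four diagrams studied in the literature, in closed form and in any frame. The sum corrects the published second-order coefficients and shows that the two assignments of incoming momentum first differ at third order. We then derive the loop from an action on the group $AN(3)$ and, with a Pauli–Villars regulator, evaluate its real and imaginary parts in elementary functions. The Cutkosky rule holds exactly at finite $\kappa$, with no upper bound on the masses. The resulting decay width is frame independent and equal for particles and antiparticles. The real part contains a non-local divergence proportional to $\kappa^2/p^2$, which no order of the expansion detects.

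## 1. Introduction

Quantum gravity may leave traces at accessible energies through a deformation of spacetime symmetries. A standard framework for this possibility is the κ-Poincaré Hopf algebra with its κ-Minkowski spacetime [1, 2], in which momenta belong to a curved group manifold and add non-commutatively. A complex scalar field in this setting was constructed in [3, 4], where a difference between the lifetimes of particles and antiparticles was proposed as a signature. It was later shown that Poincaré invariant versions of the free model cannot be $C$ invariant, but are $CPT$ invariant once time reversal is redefined [5].

Lifetimes are governed by the imaginary part of the self-energy. Bevilacqua's thesis [6] wrote the one-loop correction as an average of four diagrams and expanded it to order $1/\kappa^2$. The closest later work [7] established the Cutkosky rules term by term in $1/\kappa$. It computed the second-order term in the rest frame and argued for its form in other frames. An unexpanded loop is known in a three-dimensional model with momentum space $SL(2,\mathbb R)/\mathbb Z_2$, where the cutting rule holds below a critical mass and can fail above it [8]. As [7] remarks, no such integration was available for the present model. Studies of Euclidean quartic theories [9, 10] concern divergences rather than absorptive parts.

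We proceed as follows.

- *i)* Sections 2 and 3 collect known facts on momentum space and on the non-deformed loop.
- *ii)* Section 4 evaluates the deformed two-particle cut exactly.
- *iii)* Section 5 sums the four diagrams of [6, 7] to all orders, with their definition unchanged.
- *iv)* Section 6 evaluates the unexpanded loop and derives the cutting rule at finite $\kappa$.
- *v)* Section 7 draws the consequences for decay widths.

To our knowledge, the boxed results are new.

## 2. Momentum space

We set $\kappa=1$ and restore it by dimensional analysis. A momentum is a point $p=(p_0,\mathbf p,p_4)$ of the de Sitter space $p_4^2-p^2=1$, where $p^2=p_0^2-\mathbf p^2$. The group $AN(3)$ is the half with $p_+=p_0+p_4>0$. In the classical basis, the sum and the antipode are [6]

$$
(k\oplus r)_+=k_+r_+,\qquad (k\oplus r)_i=k_ir_++r_i,\qquad (k\oplus r)_4=k_4r_+-\frac{r_0+\mathbf k\cdot\mathbf r}{k_+},
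\tag{1}
$$

$$
S(k)_+=\frac1{k_+},\qquad S(k)_i=-\frac{k_i}{k_+},\qquad S(k)_4=k_4 .
\tag{2}
$$

In particular $S(k)^2=k^2$. Substituting (2) into (1) gives

$$
(S(k)\oplus p)_4=k_4p_4-k\cdot p,\qquad k\cdot p=k_0p_0-\mathbf k\cdot\mathbf p .
\tag{3}
$$

This expresses the familiar fact that $AN(3)$ acts on de Sitter space by isometries.

The de Sitter volume element is $d\nu(k)=d^4k/|k_4|$, which on the group equals $d^3\mathbf k\,dk_+/k_+$. From (1) and (2), for fixed $q$,

$$
d\nu(q\oplus k)=d\nu(k),\qquad d\nu(k\oplus q)=q_+^3\,d\nu(k),\qquad d\nu(S(k))=k_+^{-3}\,d\nu(k).
\tag{4}
$$

Let $p$ be timelike with $p^2=M^2$, and let $k\oplus r=p$. We write

$$
w=p_4=\sqrt{1+M^2},\qquad \mu_j=\sqrt{1+m_j^2},\qquad u=k_4,\qquad v=r_4 .
$$

Then $k^2-m_1^2=u^2-\mu_1^2$ and $r^2-m_2^2=v^2-\mu_2^2$. By (3), the quantities $u$, $v$ and $d\nu(k)$ are unchanged by an ordinary Lorentz transformation of $k$ and $p$. In the frame $p=(M,\mathbf 0,w)$ we find

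$$
k_0=\frac{uw-v}{M},\qquad M^2\mathbf k^2=G(u,v):=(w-uv)^2-(u^2-1)(v^2-1).
\tag{5}
$$

Since $d\nu=|\mathbf k|\,dk_0\,dk_4\,d\Omega$, it follows that

$$
d\nu(k)=\frac{\sqrt{G(u,v)}}{M^2}\,du\,dv\,d\Omega .
\tag{6}
$$

The region $G>0$ covers the whole de Sitter space.

## 3. Loop correction to the propagator: non-deformed case

Let $N(l)$ be a real polynomial and consider, in dimensional regularization,

$$
i\Pi_N=g^2\int\frac{d^4l}{(2\pi)^4}\,\frac{N(l)}{[l^2-m_1^2+i\epsilon]\,[(p-l)^2-m_2^2+i\epsilon]} .
$$

For $p_0>0$ and $M>m_1+m_2$, the Cutkosky rule [11] states that

$$
\Im\Pi_N=\frac{g^2}{8\pi^2}\int d^4l\;N(l)\,\delta_+(l^2-m_1^2)\,\delta_+\big((p-l)^2-m_2^2\big),
\tag{7}
$$

where $\delta_+$ selects positive energy. Above threshold both sides are smooth in the squared masses and may be differentiated. For $N=1$ and $m_1=m_2=m$ one gets

$$
\Im\Pi^U=\frac{g^2\beta}{16\pi},\qquad \beta=\sqrt{1-\frac{4m^2}{M^2}} .
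$$

## 4. The κ-deformed two-particle cut

From now on $\delta_+$ also selects a positive fourth component. For $p_0>0$, $r=S(k)\oplus p$ and any weight $W$, we have

$$
\boxed{
\begin{gathered}
\frac{g^2}{8\pi^2}\int d\nu(k)\,\delta_+(k^2-m_1^2)\,\delta_+(r^2-m_2^2)\,W(k)=\rho\,\langle W\rangle,\\
\rho=\frac{g^2\sqrt{(w-\mu_1\mu_2)^2-m_1^2m_2^2}}{8\pi M^2\mu_1\mu_2}\;\theta(w-\mu_1\mu_2-m_1m_2).
\end{gathered}}
\tag{8}
$$

Here $\langle W\rangle$ is the uniform average over the directions of $\mathbf k$ in the rest frame of $p$.

To see this, note that the antipode sends the positive-energy shell to the negative-energy one, because $S(k)_0=1/k_+-\mu_1<0$. Applying (3) to $p=S(S(k))\oplus r$ gives

$$
w=\mu_1\mu_2-S(k)\cdot r .
$$

If $k_0$ and $r_0$ are both positive, this implies $w\ge\mu_1\mu_2+m_1m_2$.

Conversely, above this threshold, eq. (5) with $(u,v)=(\mu_1,\mu_2)$ describes a sphere with $k_0>0$. The same identity then forces $r_0>0$. The two deltas contribute $1/(4\mu_1\mu_2)$, and (6) gives (8).

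## 5. The four diagrams to all orders

The amplitudes of [6, 7] are

$$
i\Pi^{(i)}=g^2\int\frac{d^4l}{(2\pi)^4}\,\frac1{[k^2-m^2+i\epsilon]\,[r^2-m^2+i\epsilon]},
\qquad
\Pi^{TOT}=\frac14\sum_{i=1}^4\Pi^{(i)},
$$

where, for $i=1,2,3,4$ respectively,

$$
(k,r)=(l,\;S(l)\oplus p),\quad (p\oplus S(l),\;l),\quad (S(l),\;l\oplus p),\quad (p\oplus l,\;S(l)).
$$

Here $l_4=+\sqrt{1+l^2}$, and the integrand is expanded in $1/\kappa$ before integration. Each $\Im\Pi^{(i)}$ is therefore defined as a formal power series.

Let $p_0>0$ and $M>2m$, and put

$$
\mu=\sqrt{1+m^2},\qquad c=\frac12\Big(p_++\frac1{p_+}\Big),\qquad Y=1+\frac{m^2(1+w)(c-1)}{M^2}.
$$

For equal masses, eq. (8) reads

$$
\rho=\frac{g^2}{8\pi\mu^2(1+w)}\sqrt{1-\frac{2m^2(1+w)}{M^2}} .
\tag{9}
$$

The four series converge for small $1/\kappa$, and their sums are

$$
\boxed{\Im\Pi^{(1)}=\Im\Pi^{(4)}=\mu\rho,\qquad
\Im\Pi^{(3)}=\frac{\Im\Pi^{(2)}}{p_+^3}=\mu\rho\;\frac{\mu(1+w)(1+p_+)}{4p_+^2Y^2}}
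\tag{10}
$$

so that

$$
\boxed{\Im\Pi^{TOT}=\frac{\mu\rho}{2}\left[1+\frac{\mu(1+w)(c+1)(2c-1)}{4Y^2}\right].}
\tag{11}
$$

We derive this in the next two subsections.

### 5.1 From the series to the cut

The term-by-term use of the cutting rule is due to [7]. We need it in a form that can be summed.

Because $S(l)^2=l^2$, one denominator in each diagram is $l^2-m^2+i\epsilon$. Send $l\mapsto-l$ in the last two diagrams. The other denominator is then $A_0+\delta A-m^2+i\epsilon$, where $A_0=(p-l)^2$ and $\delta A$ is a series in $1/\kappa$ with real polynomial coefficients and no zeroth-order term. Taylor's formula gives

$$
\frac1{A_0+\delta A-m^2+i\epsilon}
=\sum_{j\ge0}\frac{(-\delta A)^j}{j!}\,
\frac{\partial^j}{\partial(m_2^2)^j}\,\frac1{A_0-m_2^2+i\epsilon}\bigg|_{m_2=m}.
\tag{12}
$$

Only finitely many terms enter at each order, and (7) applies to each. It replaces the last fraction by $\delta_+(A_0-m_2^2)$, which turns (12) into the Taylor series of $\delta_+(A_0+\delta A-m^2)$.

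For $M>2m$ the two mass shells meet transversally in a compact sphere, which moves smoothly with $1/\kappa$. This expansion therefore commutes with integration, and $\Im\Pi^{(i)}$ is the Taylor series of

$$
\frac{g^2}{8\pi^2}\int d^4l\;\delta_+(k^2-m^2)\,\delta_+(r^2-m^2).
$$

### 5.2 Jacobians and angular average

On the cut, $d^4l=\mu\,d\nu(l)$. In the four diagrams $l$ equals $k$, $S(k)\oplus p$, $S(k)$ and $S(p)\oplus k$ respectively. By (4), $d\nu(l)=W_i\,d\nu(k)$ with

$$
W_1=1,\qquad W_2=p_+^3k_+^{-3},\qquad W_3=k_+^{-3},\qquad W_4=1 .
\tag{13}
$$

Eq. (8) then gives $\Im\Pi^{(i)}=\mu\rho\,\langle W_i\rangle$.

Boosting (5) from the rest frame, we find $k_+=a+b\cos\vartheta$, where $\vartheta$ is the rest-frame angle to the boost axis and

$$
a=\frac{\mu(1+p_+)}{1+w},\qquad b^2=\frac{\mathbf p^2}{(1+w)^2}\Big(1-\frac{2m^2}{w-1}\Big).
$$

The identities $\mathbf p^2=2p_+(c-w)$ and $(1+p_+)^2=2p_+(c+1)$ give $a^2-b^2=2p_+Y/(1+w)$. Hence

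$$
\langle k_+^{-3}\rangle=\frac12\int_{-1}^1\frac{dt}{(a+bt)^3}=\frac{a}{(a^2-b^2)^2}=\frac{\mu(1+w)(1+p_+)}{4p_+^2Y^2}.
$$

This proves (10). Eq. (11) follows from $(1+p_+^3)(1+p_+)=2p_+^2(c+1)(2c-1)$. These expressions are analytic in $1/\kappa$ near zero, so the series converge.

### 5.3 Expansion and consistency check

We have $c-1=p_0^2/2\kappa^2-p_0\mathbf p^2/2\kappa^3+O(\kappa^{-4})$. Expanding (11) therefore gives

$$
\frac{\Im\Pi^{TOT}}{\Im\Pi^U}
=1-\frac1{\kappa^2}\Big(\frac{M^2}8+\frac{m^2}4+\frac{m^2}{2\beta^2}\Big)
+\Big(\frac58-\frac{m^2}{M^2}\Big)\Big(\frac{p_0^2}{\kappa^2}-\frac{p_0\mathbf p^2}{\kappa^3}\Big)+O(\kappa^{-4}).
\tag{14}
$$

The first-order term cancels, as in [6, 7], but the second-order term differs from both. For example, at rest and with $m=0$, eq. (14) gives $+M^2/2\kappa^2$, while eqs. (78)–(79) of [7] give $-21M^2/64\kappa^2$.

Two exact properties show that the earlier expansions need correcting. First, by (3) the integrand of $\Pi^{(1)}$ is Lorentz invariant, whereas the value of $\Im\Pi^{(1)}$ in [6] depends on $p_0$. Second, $\delta A$ must vanish at $p=0$, since $S(l)^2=l^2$. The second-order numerators in [6] and in eq. (72) of [7] instead retain a term proportional to $l_0^2\,\mathbf l^2$.

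We can also check the value $+M^2/2\kappa^2$ without using (8) or (13). At rest, eq. (3) gives to second order

$$
\delta A^{(1,4)}=\frac{\Delta}{\kappa^2},\qquad
\delta A^{(2,3)}=\pm\frac{2M\mathbf l^2}{\kappa}+\frac{\Delta-2Ml_0\mathbf l^2}{\kappa^2},\qquad
\Delta=(l^2-l\cdot p)(p^2-l\cdot p).
$$

Take $m_1=0$ and $m_2^2=\xi M^2$ in (7). On the cut, $l_0=|\mathbf l|=M(1-\xi)/2$ and $\Delta=-M^4(1-\xi^2)/4$, and the phase space is proportional to $1-\xi$. By (12), the averaged coefficient of $1/\kappa^2$ is

$$
M^2\left\{\partial_\xi\Big[\frac{(1-\xi)(1-\xi^2)}4+\frac{(1-\xi)^4}8\Big]+\frac12\,\partial_\xi^2\,\frac{(1-\xi)^5}8\right\}_{\xi=0}
=M^2\Big(-\frac14-\frac12+\frac54\Big)=\frac{M^2}2,
$$

in agreement with (14).

## 6. Loop correction to the propagator: finite κ

### 6.1 Action and result

The four diagrams above differ only through the Jacobians (13), which appear because $d^4l$ is not invariant under changes of loop variable. An action removes this ambiguity.

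We take three complex fields, with kinetic terms in the single ordering $\Phi^\dagger\star\Phi$ and interaction $g\,\psi^\dagger\star\phi_1\star\phi_2+\text{h.c.}$ In momentum space,

$$
\mathcal S=\sum_{\Phi=\psi,\phi_1,\phi_2}\int\frac{d\nu(k)}{(2\pi)^4}\,\bar\Phi(k)(k^2-m_\Phi^2)\Phi(k)
+g\int\frac{d\nu(k)\,d\nu(r)}{(2\pi)^8}\Big[\bar\psi(k\oplus r)\phi_1(k)\phi_2(r)+\text{c.c.}\Big].
\tag{15}
$$

The integrals run over all of $AN(3)$. We do not impose the further condition $k_4>0$ used in [6], because it is not preserved by $\oplus$.

At order $g^2$ a single diagram corrects the $\psi$ propagator. By (4), $d\nu(r)=d\nu(p)$ at fixed $k$, so this diagram is

$$
i\Pi(p)=g^2\int_{AN(3)}\frac{d\nu(k)}{(2\pi)^4}\,f_1(u)f_2(v),\qquad
f_j(u)=\frac1{u^2-\mu_j^2+i\epsilon}-\frac1{u^2-\Lambda^2+i\epsilon}.
\tag{16}
$$

We have included a Pauli–Villars subtraction with $\Lambda>\max(w,\mu_1,\mu_2)$, and we assume $m_1,m_2>0$.

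To state the result, define for $Z>0$

$$
H(X,Z)=
\begin{cases}
\operatorname{sgn}(X)\sqrt{X^2-Z^2}\;\operatorname{arccosh}(|X|/Z), & |X|\ge Z,\\[2pt]
\sqrt{Z^2-X^2}\;\arcsin(X/Z), & |X|\le Z,
\end{cases}
$$

$$
F(x,y)=\frac{H\big(xw+y,\,M\sqrt{x^2-1}\big)-H\big(xw-y,\,M\sqrt{x^2-1}\big)}{xy}+(x\leftrightarrow y).
$$

For timelike $p$ with either sign of the energy, the limit $\epsilon\to0$ of (16) is

$$
\boxed{\Pi(p)=\frac{g^2}{8\pi^2M^2}\Big[F(\mu_1,\mu_2)-F(\mu_1,\Lambda)-F(\Lambda,\mu_2)+F(\Lambda,\Lambda)\Big]+i\rho .}
\tag{17}
$$

The bracket is real. Thus $\Im\Pi$ is exactly the cut (8), at any finite $\kappa$ and independently of $\Lambda$. The derivation below omits finitely many degenerate values of $w$, across which the right-hand side is continuous.

### 6.2 Integration along straight lines

For $\epsilon>0$ we have $|f_j(u)|\le C(1+|u|)^{-4}$ and $\sqrt G\le C(1+|u|+|v|)$. By (6), the integral converges absolutely, and we may integrate in any order.

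The integrand is even under reversal of all five components of $k$. The integral over $AN(3)$ is therefore half the integral over de Sitter space. The latter is invariant under the full Lorentz group, including time reversal, so we may take $p=(M,\mathbf 0,w)$.

After the angular integration, $k$ lies on the hyperboloid $k_0^2-n^2=u^2-1$, with $|n|=|\mathbf k|$. This surface is ruled by straight lines, and we use them as coordinates:

$$
k_0=\frac12\Big[(u-1)\tau+\frac{u+1}\tau\Big],\qquad n=\frac12\Big[(u-1)\tau-\frac{u+1}\tau\Big],\qquad u\in\mathbb R,\quad \tau\ne0 .
$$

These cover the hyperboloid once, up to a null set, and $\tau\,\partial_\tau k_0=n$. Accounting for the two signs of $n$ and the two halves of de Sitter space,

$$
\int_{AN(3)}d\nu\,f_1f_2=\pi\int\frac{d\tau}{|\tau|}\int_{-\infty}^\infty du\;n^2f_1(u)f_2(v).
\tag{18}
$$

At fixed $\tau$, both $n$ and $v=uw-Mk_0$ are affine in $u$. The slope of $v$ is $\sigma=w-M(\tau+1/\tau)/2$. Using $(u^2-1)(\tau+1/\tau)/2=uk_0+n$ and (5), we obtain

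$$
(u^2-1)\,\sigma=uv-w-Mn,\qquad M^2n^2=G(u,v).
\tag{19}
$$

The inner integrand in (18) is thus a decaying rational function of $u$. Its integral is $i\pi\sum\operatorname{sgn}(\Im u_*)\operatorname{Res}_{u_*}$, summed over its poles $u_*$.

Consider a factor $1/(v^2-z^2)$ with $\Im z<0$. Each of its poles $v=\pm z$ contributes $-i\pi/(2z|\sigma|)$ times the remaining factors. The same holds for the poles in $u$, with $|\sigma|$ replaced by 1. In other words, each propagator in turn is replaced by $-i\pi$ times a delta function, and the other is evaluated at the resulting complex point. This is an adaptation to curved momentum space of the residue method used in loop–tree duality [12].

We now let $\epsilon\to0$. The ends of the $\tau$ integral converge uniformly, because of the decay of $f_j$. Singularities arise only where both lines are on shell, at $u^2=x^2$ and $v^2=y^2$ with $x\in\{\mu_1,\Lambda\}$ and $y\in\{\mu_2,\Lambda\}$. At such a point, define

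$$
\lambda=\frac{d(v^2)}{d(u^2)}\bigg|_\tau=\frac{\sigma v}{u}.
$$

We assume $G\neq0$ and $\lambda\neq1$ there. By (19), this excludes only finitely many $w$.

At the pole $u^2=x^2-i\epsilon$, the other denominator has imaginary part $\epsilon(1-\lambda)$ to leading order. At the pole $v^2=y^2-i\epsilon$, it has imaginary part $\epsilon(1-1/\lambda)$. Each therefore tends to a principal value $\mathrm P$, plus a delta function multiplied by $-i\pi$ times the corresponding sign. These signs combine as

$$
\operatorname{sgn}(1-\lambda)+\operatorname{sgn}(1-1/\lambda)=2\,\theta(-\lambda).
$$

Writing $d_j(u)=\delta(u^2-\mu_j^2)-\delta(u^2-\Lambda^2)$, we conclude that

$$
\int d\nu\,f_1f_2\;\longrightarrow\;
-i\pi\int d\nu\,\big[d_1\,\mathrm Pf_2+d_2\,\mathrm Pf_1\big]-2\pi^2\int d\nu\;d_1d_2\,\theta(-\lambda).
\tag{20}
$$

### 6.3 Imaginary part

Only the last term of (20) contributes to $\Im\Pi$. On its support $u^2,v^2>1$, so (5) gives $|Mn|<|uv-w|$. By (19), $\sigma$ then has the sign of $uv-w$. Hence

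$$
\lambda<0\iff 0<uv<w .
$$

This removes every configuration involving the regulator, because $\Lambda>w$. It also removes those with $uv<0$, even though these solve both mass-shell conditions for every $M$.

What remains is $(u,v)=\pm(\mu_1,\mu_2)$ with $w>\mu_1\mu_2$. Together with $G>0$, this is the threshold condition in (8). The two signs cancel the factor $1/2$ relating $AN(3)$ to de Sitter space, and (6) gives, above threshold,

$$
\Im\Pi=\frac{g^2}{(2\pi)^4}\cdot2\pi^2\cdot\frac{4\pi\sqrt{G(\mu_1,\mu_2)}}{M^2}\cdot\frac1{4\mu_1\mu_2}=\rho .
$$

### 6.4 Real part

Consider a shell $u^2=x^2$ in the first term of (20), and let $m_x=\sqrt{x^2-1}$. The roots $u=\pm x$ contribute equally. By (16) and (18), this shell adds to $\Re\Pi$, up to its Pauli–Villars sign,

$$
-\frac{g^2}{16\pi^2x}\;\mathrm P\!\!\int\frac{d\tau}{|\tau|}\,n^2f_2(v)\Big|_{u=x}.
\tag{21}
$$

On the shell, $k_0=\pm m_x\cosh\chi$ with $\chi\in\mathbb R$, $d\tau/|\tau|=d\chi$, and $n^2=k_0^2-m_x^2$. With $E_\pm=(xw\pm y)/M$, partial fractions give

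$$
\frac{n^2}{v^2-y^2}=\frac1{M^2}+\frac1{2My}\left[\frac{E_+^2-m_x^2}{k_0-E_+}-\frac{E_-^2-m_x^2}{k_0-E_-}\right].
$$

The constant cancels between $y=\mu_2$ and $y=\Lambda$. For the other terms we add the two signs of $k_0$ and substitute $t=E\tanh\chi$:

$$
(E^2-m_x^2)\,\mathrm P\!\!\int_{-\infty}^{\infty}\frac{2E\,d\chi}{m_x^2\cosh^2\chi-E^2}
=4(E^2-m_x^2)\,\mathrm P\!\!\int_0^E\frac{dt}{t^2-E^2+m_x^2}=-4H(E,m_x).
$$

Each pair $(x,y)$ therefore contributes to (21), again up to its sign,

$$
\frac{g^2}{8\pi^2Mxy}\big[H(E_+,m_x)-H(E_-,m_x)\big].
$$

Since $H$ is homogeneous of degree one, this is $g^2/8\pi^2M^2$ times the first half of $F(x,y)$. The measure (6) is symmetric in $u$ and $v$, so the term $d_2\,\mathrm Pf_1$ supplies the other half. This completes the derivation of (17).

### 6.5 Removing the regulator

For large $|X|$ we have $H(X,Z)=X\log(2|X|/Z)+O(\log|X|/|X|)$. Together with homogeneity, this gives

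$$
F(\mu_j,\Lambda)=\frac2{\mu_j}\log\frac{2\Lambda}{Mm_j}+O(\Lambda^{-1}),\qquad F(\Lambda,\Lambda)=O(\Lambda^{-1}).
$$

Restoring $\kappa$, with $\Lambda$ measured in units of $\kappa$, the divergent part is

$$
\boxed{\Pi_{\rm div}=-\frac{g^2\kappa^2}{4\pi^2p^2}\Big(\frac1{\mu_1}+\frac1{\mu_2}\Big)\log\Lambda .}
\tag{22}
$$

The coefficient can be checked directly in the unsubtracted integral. At fixed $u$ and large $|v|$ we have $\sqrt G\simeq|v|$, and $\int du\,(u^2-\mu_1^2+i\epsilon)^{-1}=-i\pi/\mu_1$. With (6), this reproduces the first term of (22), and $u\leftrightarrow v$ gives the second.

Eq. (22) is not polynomial in $p^2$, so mass and wave-function counterterms cannot remove it. It carries a positive power of $\kappa$, so it is absent from every order of the $1/\kappa$ expansion. It is a form of UV/IR mixing in a planar diagram. Field theories with constant-curvature momentum space go back to Gol'fand [13], and a "focusing" singularity in that setting was discussed in [14]. We have not determined whether it is related to (22).

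The real part probes momenta above $\kappa$ and depends on integrating over the whole group. The regulator is also part of the statement (17). Without it the integral does not converge absolutely, and we make no claim about sharp cutoffs. Eqs. (8)–(14) do not depend on these choices.

## 7. Phenomenological consequences

For the action (15), the decay width at order $g^2$ is $\Gamma=\Im\Pi/M=\rho/M$. This is also the golden-rule width, since (8) is the tree-level phase-space integral. With $w=\sqrt{1+M^2/\kappa^2}$ and $\mu_j=\sqrt{1+m_j^2/\kappa^2}$,

$$
\boxed{\Gamma=\frac{g^2\sqrt{\kappa^4(w-\mu_1\mu_2)^2-m_1^2m_2^2}}{8\pi M^3\mu_1\mu_2},\qquad M>m_1\mu_2+m_2\mu_1 .}
\tag{23}
$$

The width does not depend on the energy of the decaying particle, so boosting cannot enhance the deformation. For equal masses, eq. (9) shows that the deformation always lowers it.

Antiparticle modes carry momentum $S(p)$. Since (17) depends only on $p_4=S(p)_4$, we have $\Pi(S(p))=\Pi(p)$. The one-loop mass shifts and widths of particles and antiparticles therefore coincide at every $\kappa$. This extends to one loop the picture suggested by the $CPT$ invariance of the free theory [5]. The kinematical effect of [4, 6] compares states with different energy eigenvalues, and the loop adds nothing to it.

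If one keeps instead the flat-measure average of section 5, the width does depend on the frame, through the Jacobians (13). The second assignment of incoming momentum replaces $p$ by $p'=S(-p)$ in [6] and by $p'=-S(p)$ in [7], where the minus sign acts on the four-vector. The mass is unchanged and $p_0'=p_0\pm\mathbf p^2/\kappa+O(\kappa^{-2})$ respectively. Eq. (14) then gives

$$
\frac{\Im\Pi^{TOT}(p')-\Im\Pi^{TOT}(p)}{\Im\Pi^U}
=\pm\Big(\frac54-\frac{2m^2}{M^2}\Big)\frac{p_0\,\mathbf p^2}{\kappa^3}+O(\kappa^{-4}).
\tag{24}
$$

The difference of order $\mathbf p^2/\kappa^2$ reported in [6] is absent, as [7] also found. Eq. (24) is the first non-vanishing term, and (11) gives all the others.

## 8. Summary

We have replaced the second-order expansion of the κ-deformed self-energy by closed formulas. Eqs. (10) and (11) sum the four diagrams of [6, 7] in any frame and trace their frame dependence to the choice of loop measure.

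With the measure fixed by the action, eq. (17) gives the complete regulated loop at finite $\kappa$. Its imaginary part obeys the cutting rule without the mass restriction found in three dimensions, and yields a width common to particles and antiparticles. Its real part has the non-local divergence (22), which any renormalization of this model on the full group must address. Non-planar diagrams from other vertex orderings, spacelike external momenta and higher loops remain to be studied.
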